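\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\tq}{\tilde q}
\newcommand{\tp}{\tilde p}
\newcommand{\ts}{\tilde s}
\newcommand{\Sh}{\mathsf{S}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title[An exact formula for Rademacher's coefficients]{An exact formula for Rademacher's partial fraction coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Rademacher expected the partial fraction coefficients of $\prod_{j\le N}(1-x^j)^{-1}$ to converge as $N\to\infty$. This was refuted by Drmota and Gerhold and by O'Sullivan, who later found complete asymptotic expansions. We replace these asymptotics by an identity. The known expansions diverge but are Borel summable, and their Borel sums form the first term of a convergent series for the coefficients, indexed by zeros of the dilogarithm. If a suitable number of terms is removed from this series, then the rest tends to the limit that Rademacher predicted.
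\end{abstract}

\maketitle

\section{Introduction}

The coefficients in the title are defined by the decomposition
\begin{equation}\label{eq:pfd}
  \prod_{j=1}^N \frac{1}{1-x^j} = \sum_{k=1}^N
  \sum_{\substack{0\leq h<k \\ \gcd(h,k)=1}} \sum_{l=1}^{\lfloor N/k \rfloor}
  \frac{C_{h,k,l}(N)}{(x-\xi)^l},\qquad \xi=e^{2\pi i h/k}.
\end{equation}
Rademacher~\cite{Ra73} found an analogous expansion of the infinite product, with coefficients
\begin{equation}\label{eq:Cinf}
  C_{h,k,l}(\infty)=-\frac{\omega_{h,k}\,\xi^l}{12\sqrt3}\Big(\frac\pi k\Big)^{5/2}
  \Delta_\alpha^{l-1}L_{3/2}\Big(-\frac{\pi^2(\alpha+1)}{6k^2}\Big)\Big|_{\alpha=1/24}.
\end{equation}
Here $\omega_{h,k}$ is the root of unity in the transformation formula~\eqref{eq:eta} below, $\Delta_\alpha$ is the forward difference, and $L_{3/2}(x)=\sum_{m\ge0}x^m/(m!\,\Gamma(m+5/2))$. He conjectured that $C_{h,k,l}(N)\to C_{h,k,l}(\infty)$.

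After Sills and Zeilberger~\cite{SiZe13} had collected numerical evidence to the contrary, the conjecture was disproved independently by Drmota and Gerhold~\cite{DrGe14} and by O'Sullivan~\cite{oS16a,oS16b}. The main theorem of~\cite{DrGe14} states that
\[
  C_{0,1,l}(N)=b^NN^{-l-1}\big(H_l(N)+O(N^{-5/112})\big),
\]
with $b\approx1.07$ and an explicit periodic function~$H_l$. The best result so far is due to O'Sullivan~\cite[Theorem~1.3]{oS20}. For all fixed $h,k,l$, it gives an asymptotic expansion of $C_{h,k,l}(N)$ with error $O(b^{N/k}N^{-r})$, where $r$ is arbitrary. This error still grows at the same exponential rate as the main term, and so it hides everything of smaller exponential order, including the number~\eqref{eq:Cinf}. Our aim is to remove the error term.

Let $\Li$ denote the principal branch of the dilogarithm. For each integer $n\ne0$, the equation
\[
  \Li(e^{-\zeta})=2\pi i n\zeta
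\]
has a unique solution $\zeta_n$ with $\Re\zeta_n>0$ (see Lemma~\ref{le:zeros}). We put
\[
  w_n=e^{-\zeta_n},\qquad z_n=\log(1-w_n)-2\pi i n,
\]
and use principal values for powers. The $w_n$ are the zeros of the analytically continued dilogarithm that are called $w(0,n)$ in~\cite{oS16c}. We have $w_{-n}=\bar w_n$, and the numbers
\[
  1/|w_1|=b\approx1.070,\qquad 1/|w_2|\approx1.026,\qquad\dots
\]
decrease strictly to~$1$. The saddle point used in~\cite{DrGe14,oS20} is $z_{-1}\approx-1.61+7.42i$.

\begin{theorem}\label{thm:main}
Let $0\le h<k$, $\gcd(h,k)=1$, and $l\ge1$. There are numbers $a_{n,j}$ $(n\neq0,\ j\ge0)$, which depend on~$N$ only through $N\bmod k$, with
\begin{equation}\label{eq:a0}
  a_{n,0}=\frac{i\sgn n}{2\pi}\Big(\frac{\xi z_n}{k}\Big)^l
  \sum_{c=0}^{k-1}e^{2\pi i c(n-hN)/k}\prod_{j=0}^{k-1}\big(1-\xi^{c+j}w_n^{1/k}\big)^{j/k-1/2}\ne0,
\end{equation}
such that the following holds.
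\begin{itemize}
\item[(i)] Each series $\sum_{j\ge0}a_{n,j}N^{-l-1-j}$ diverges. Its Borel transform
$\widehat B_n(x)=\sum_{j\ge0}a_{n,j}x^{l+j}/(l+j)!$ converges near~$0$ and continues analytically along the positive axis, and the Borel sum
\[
  B_n(N):=w_n^{-N/k}\int_0^\infty e^{-Nx}\widehat B_n(x)\,dx
\]
converges absolutely for $N\ge\max(k,2)\,l$.
\item[(ii)] For every $N\ge\max(k,2)\,l$, we have
\begin{equation}\label{eq:exact}
  C_{h,k,l}(N)=\sum_{n=1}^\infty\big(B_n(N)+B_{-n}(N)\big),
\end{equation}
and the series converges geometrically.
\item[(iii)] For every fixed $M\ge0$, we have
\[
  C_{h,k,l}(N)=\sum_{0<|n|\le M}B_n(N)+O\big(|w_{M+1}|^{-N/k}N^{-l-1}\big),\quad N\to\infty,
\]
and $O$ cannot be replaced by~$o$.
\end{itemize}
\end{theorem}

Formula~\eqref{eq:exact} covers every coefficient in~\eqref{eq:pfd} with $k\ge2$, and those with $k=1$ and $l\le N/2$. All the $a_{n,j}$ can be computed from~\eqref{eq:Bhat} below. By Watson's lemma,
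\begin{equation}\label{eq:watson}
  B_n(N)\sim w_n^{-N/k}\sum_{j\ge0}a_{n,j}N^{-l-1-j},\quad N\to\infty.
\end{equation}
Thus the case $M=1$ of~(iii) contains the asymptotics of $C_{h,k,l}(N)$ from~\cite{DrGe14,oS20}, and lowers the base in the error term from $1.070$ to the optimal $1.026$. The zero $w_{-2}$ has appeared before in~\cite{oS16b}, in the asymptotics of a sum of residues at roots of unity whose order is proportional to~$N$.

The terms of~\eqref{eq:exact} also have a closed form (Lemma~\ref{le:borel}). For instance, if $k=1$, then
\[
  B_1(N)+B_{-1}(N)=\Res_{x=1}\ (x-1)^{l-1}e^{4\pi^2/\log x}\prod_{j=1}^N\frac1{1-x^j}.
\]

Both \cite{DrGe14} and~\cite{oS16b} ask how $C_{h,k,l}(N)$ is related to $C_{h,k,l}(\infty)$. One answer is that Rademacher's number comes from the tail of~\eqref{eq:exact}.

\begin{theorem}\label{thm:limit}
For fixed $h,k,l$ there is a constant $K$ such that
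\[
  C_{h,k,l}(N)=C_{h,k,l}(\infty)+\sum_{0<|n|\le M}B_n(N)+O\big((M/N)^{l+1/2}\big),
\]
uniformly for $K\sqrt N\le M\le N/K$.
\end{theorem}

Our main tool is Faddeev's quantum dilogarithm~\cite{Fa95}, in a version for roots of unity of the kind considered in~\cite{AnKa14b}. The idea of comparing a finite $q$-product with a product in the modularly transformed variable is familiar from the reciprocity formulas of Bettin and Drappeau~\cite{BeDr22}. Borel summability is known for the quantum dilogarithm itself~\cite{GaKa20} and for some of its integrals in knot theory~\cite{FaWh24}; we do not use these two results.

We proceed as follows. Section~\ref{se:series} writes $C_{h,k,l}(N)$ as a convergent series of residues. After some preparation in Section~\ref{se:dilog}, we identify these residues with Borel sums in Section~\ref{se:borel}, which proves parts (i) and~(ii) of Theorem~\ref{thm:main}. Section~\ref{se:tail} treats the tail of the series for large~$N$, and yields part~(iii) and Theorem~\ref{thm:limit}. The conclusion lists what remains open.

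\section{A convergent series of residues}\label{se:series}

Throughout, implied constants may depend on $h,k,l$. We write $(x;q)_m=\prod_{0\le j<m}(1-xq^j)$ and $(q)_m=(q;q)_m$. Choose $h'$ with $hh'\equiv-1\pmod k$, and define the following functions of~$t$:
\[
  q=\xi e^{-t/k^2},\qquad \tq=e^{2\pi ih'/k}e^{-4\pi^2/t},\qquad
  g=-k^{-2}q(q-\xi)^{l-1}.
\]
For $M\ge0$, let
\[
  F_M(t):=\frac{(\tq)_M}{(q)_N},\qquad R_M(N):=\Res_{t=0}\,g(t)F_M(t).
\]
The substitution $x=q$ in~\eqref{eq:pfd} shows that $R_0(N)=C_{h,k,l}(N)$. The purpose of the numerator $(\tq)_M$ is to cancel the poles next to $t=0$.

\begin{lemma}\label{le:poles}
The function $F_M$ is holomorphic for $\Re t\neq0$ and for $0<|t|<2\pi k(M+1)/N$.
\end{lemma}
\begin{proof}
The factor $1-q^j$ has simple zeros at $t=2\pi ikm/j$, where $m\equiv hj\pmod k$. If such a point lies in the punctured disk and $j\le N$, then $1\le|m|\le M$, and $\tq^{\,m}=e^{2\pi i(h'm+j)/k}=1$ there. Different factors $1-q^j$ that vanish at the same point lead to different values of~$|m|$.
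\end{proof}

We will use the function
\[
  L(v):=\frac{\pi^2}6-\Li(e^{-v})=-\int_0^v\log(1-e^{-u})\,du,\qquad\Re v\ge0.
\]

\begin{lemma}\label{le:conv}
For fixed $N\ge2l$, the numbers $R_M(N)$ tend to zero exponentially as $M\to\infty$.
\end{lemma}
\begin{proof}
Put $t=4\pi^2kM/v$, and let $v$ run over the boundary of the rectangle
\[
  -1\le\Re v\le2\pi N,\qquad|\Im v|\le2\pi N+\delta,
\]
where $\delta_0/2\le\delta\le\delta_0$ and $\delta_0\le1/4$ is a small constant. By Lemma~\ref{le:poles}, the resulting $t$-contour encloses no singularity except~$0$. It has length $O(M)$ and crosses the imaginary axis at right angles. The zeros of $(q)_N$ form a discrete periodic subset of that axis. For large~$M$, we can therefore choose $\delta=\delta(M)$ such that the contour keeps a fixed distance from them. Then $g/(q)_N$ is $O(|q|)$ for $\Re t\ge0$. For $\Re t\le0$ it is $O(|q|^{l-N(N+1)/2})$, which is $O(|q|^{-N^2/2})$ because $N\geq 2l$.

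For the numerator we have, uniformly on the contour,
\begin{equation}\label{eq:riemann}
  \log|(\tq)_M|\le\frac Mk\int_0^1\log|1-e^{-uv}|\,du+o(M).
\end{equation}
To see this, replace $\log|\cdot|$ by the continuous majorant $\max(\log|\cdot|,-A)$, read the terms in each residue class modulo~$k$ as a Riemann sum, and let $A\to\infty$.

Write $v=\pm(x+iy)$ with $x\ge0$, and $L=L(x+iy)$. Our estimates combine to
\[
  \log|gF_M|\le-\frac{M}{k|v|^2}\,\Phi_\pm+o(M),
\]
where
\begin{align*}
  \Phi_+&=x(\Re L+4\pi^2)+y\Im L,\\
  \Phi_-&=x\big(\Re L-\tfrac12x^2+\tfrac12(4\pi^2N^2-y^2)\big)+y\Im L.
\end{align*}
It remains to check that $\Phi_\pm>0$ on the contour, and we may assume $y\ge0$. We always have $\Re L\ge0$ and $|\Im L|\le\pi^2/6$, and $\Im L>0$ for $y=2\pi N+\delta$. This settles~$\Phi_+$.

For $\Phi_-$, note that $L$ has period $2\pi i$ and that $|1-e^{-u}|\le|u|$ for $\Re u\ge0$. Hence $\Re L\ge L(x)\ge x$ for $x\le1$, and $\Im L(x+i\delta)\ge\delta$ for $x\le1/4$. For $y=2\pi N+\delta$ and $x\le1/4$, we obtain $\Phi_-\ge(1-x)\delta y>0$. For $y=2\pi N$ and $1/4\le x\le1$, we have $\Phi_-\ge x^2/2$, and positivity persists up to $y=2\pi N+\delta_0$ if $\delta_0$ is small. Finally, let $x=1$ and $y=2\pi N-u$ with $u\ge0$. Since $|\Re L'|<1/2$ on this line, $|\Im L|\le u/2$, and so $\Phi_-\ge\frac12+uy-\frac12uy>0$.
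\end{proof}

Thus $C_{h,k,l}(N)=\sum_{n\ge1}(R_{n-1}(N)-R_n(N))$ for $N\ge2l$. We will show that this is the series~\eqref{eq:exact}.

\section{The dilogarithm and the quantum dilogarithm}\label{se:dilog}

From now on we write $\zeta=\sigma+i\eta$ and
\[
  \phi_\nu(\zeta):=\Li(e^{-\zeta})-2\pi i\nu\zeta,\qquad\text{so that}\qquad
  \phi_\nu'(\zeta)=\log(1-e^{-\zeta})-2\pi i\nu.
\]
Recall that $\Re\Li(re^{i\theta})$ is continuous in the whole plane and decreases for $0\le\theta\le\pi$. Its maximum is $\Re\Li(2)=\pi^2/4$, and it is positive on $(0,2]$. Also, $\Im\Li>0$ in the upper half-plane. The next lemma gives the information about the zeros that we need; see~\cite{oS16c} for the general theory.

\begin{lemma}\label{le:zeros}
For real $\nu\ge1$, the function $\phi_\nu$ has exactly one zero $\zeta_\nu=\sigma_\nu-i\theta_\nu$ in the right half-plane. It is simple, depends smoothly on~$\nu$, and satisfies
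\[
  0<\sigma_\nu<\theta_\nu\le\frac{\pi}{12\nu},\qquad\sin\theta_\nu>\frac1{8\nu}.
\]
Moreover, $\sigma_\nu$ is strictly decreasing.
\end{lemma}
\begin{proof}
As $\Im\phi_\nu'<0$, the function is injective in the half-plane. On the quarter disk $\sigma\ge0$, $\eta\le0$, $|\zeta|\le\pi/12$, we have $|L(\zeta)|\le|\zeta||1-\log\zeta|+|\zeta|^2/2<0.8$. Therefore $\Li(e^{-\zeta})$ has real part $>0.84$, imaginary part in $[0,0.8)$, and modulus $\le\pi^2/6$. So $\zeta\mapsto\Li(e^{-\zeta})/(2\pi i\nu)$ maps the quarter disk to itself and has a fixed point, which obeys the stated inequalities. Finally,
\[
  \frac{d\zeta_\nu}{d\nu}=-\frac{\zeta_\nu}{\nu+\frac{i}{2\pi}\log(1-e^{-\zeta_\nu})}
\]
has negative real part, since numerator and denominator lie in the open fourth quadrant.
\end{proof}

We use the quantum dilogarithm in the normalization
\begin{equation}\label{eq:psi}
  \psi(Z,T)=\exp\int_{\mathbb R+i0}\frac{e^{iZx}\,dx}{x(1-e^{iTx})(e^{2\pi x}-1)},
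  \qquad \Im T>0,\quad-2\pi<\Im Z<\Im T.
\end{equation}
The following facts are standard; see~\cite[Appendix~A]{AnKa14a}, where the parameter is $\mathsf b^2=T/(2\pi i)$. The function $\psi$ extends meromorphically to $Z\in\mathbb C$, $T\notin-i[0,\infty)$, with poles only at $Z=-jT-2\pi im$ for integers $j\ge0$, $m\ge1$. For $\Re T>0$ and $\Re T<0$, respectively, it equals
\[
  \frac{(e^{-2\pi iZ/T};e^{-4\pi^2/T})_\infty}{(e^{-Z};e^{-T})_\infty}
  \qquad\text{and}\qquad
  \frac{(e^{T-Z};e^{T})_\infty}{(e^{(4\pi^2-2\pi iZ)/T};e^{4\pi^2/T})_\infty}.
\]
It satisfies the inversion relation
\begin{equation}\label{eq:inv}
  \psi(Z,T)\,\psi(T-2\pi i-Z,T)=\exp\Big(-\frac{(Z-T/2+\pi i)^2}{2T}+\frac T{24}-\frac{\pi^2}{6T}\Big),
\end{equation}
in which the exponent is $-2\pi i$ times the residue at~$0$ of the integrand in~\eqref{eq:psi}.

For $c\in\mathbb Z/k\mathbb Z$, we put
\[
  s=\xi^ce^{-\zeta/k},\qquad\ts=e^{2\pi ic/k}e^{-2\pi i\zeta/t},\qquad p=1/q,\qquad\tp=1/\tq,
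\]
and define
\[
  \Psi=\Psi(\zeta,c,t):=\prod_{j=0}^{k-1}\psi\Big(Z_j+\frac jkT,\,T\Big),\qquad
  T=\frac tk,\quad Z_j=\frac{\zeta-2\pi ir_j}k,
\]
where $0\le r_j<k$ and $r_j\equiv h(c+j)\pmod k$. This function is holomorphic for $\eta>-2\pi$, $\Im t\ge0$, $t\ne0$. For $Z=Z_j+jT/k$ we have $e^{-Z}=sq^j$ and $e^{-2\pi iZ/T}=\ts\tq^{\,r_j}$. Consequently,
\begin{align}
  \Psi&=\frac{(\ts;\tq)_\infty}{(s;q)_\infty},&&\Re t>0,\label{eq:right}\\
  \Psi&=\frac{(sp;p)_\infty}{(\ts\tp;\tp)_\infty}=\Omega\,\frac{(1/\ts;\tp)_\infty}{(1/s;p)_\infty},&&\Re t<0.\label{eq:left}
\end{align}
Here $\Omega$ is the product of the $k$ right-hand sides of~\eqref{eq:inv}. Adding the exponents gives
\begin{equation}\label{eq:Omega}
  \log|\Omega|=\Re\Big(-\frac{(\zeta+\pi i)^2}{2t}-\frac{\pi^2}{6t}+\frac\zeta{2k}-\frac t{12k^2}\Big).
\end{equation}
Let $\Sh$ denote the substitution $(\zeta,c)\mapsto(\zeta+2\pi i,c-h')$. It fixes $s$ and sends $\ts$ to $\ts\tp$, so that
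\begin{equation}\label{eq:shift}
  \Sh\Psi=(1-\ts\tp)\Psi,\qquad\Psi=(1-\ts)\,\Sh^{-1}\Psi.
\end{equation}

Call $\beta\in(-\pi/2,\pi/2)$ \emph{admissible} for $\zeta$ if $i\zeta e^{i\beta}$ and $(2\pi-i\zeta)e^{i\beta}$ have positive real parts. By a \emph{Gevrey expansion} in a sector we mean an asymptotic expansion in powers of~$t$ whose $m$th remainder is bounded by $C^{m+1}m!\,|t|^m$, as $t\to0$ in any closed subsector.

\begin{lemma}\label{le:Psi}
\begin{itemize}
\item[(i)] Suppose that $\sigma>0$ or $-2\pi<\eta<0$, and that $\beta$ is admissible for~$\zeta$. Then $\Psi e^{-\Li(e^{-\zeta})/t}$ has a Gevrey expansion in $-\beta<\arg t<\pi-\beta$, locally uniformly in~$\zeta$, with constant term
\[
  A_c(\zeta)=\prod_{j=0}^{k-1}(1-s\xi^j)^{j/k-1/2}.
\]
\item[(ii)] For $\sigma\ge0$, $|\eta+\pi|\le1$, and small $t$ with $\pi/8\le\arg t\le\pi/2$, we have
\[
  \log\Psi=\Li(e^{-\zeta})/t+O(e^{-\sigma/(2k)}).
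\]
\item[(iii)] Let $\Im t\ge0$, $|t|\to\infty$, $\sigma=-|t|+O(1)$, and let $\eta$ stay in a compact subset of $(-2\pi,2\pi)$. Then $\log|\Psi|\le\frac58|t|+O(\log|t|)$.
\end{itemize}
\end{lemma}
\begin{proof}
With $a=j/k$, the integrand that belongs to the $j$th factor of~$\Psi$ is
\begin{equation}\label{eq:kernel}
  \frac{e^{iZ_jx}}{x(e^{2\pi x}-1)}\cdot\frac{e^{au}}{1-e^u},\qquad u=iTx.
\end{equation}
Write the second factor as $-1/u+\rho(u)$. Then $\rho(0)=\frac12-a$, and $\rho$ is bounded at any fixed distance from $2\pi i\mathbb Z\setminus\{0\}$.

(i) We turn the path into $e^{i\beta}\mathbb R$, indented above~$0$ by a half-circle of radius $1/2$. Since $\beta$ is also admissible for each~$Z_j$, the first factor of~\eqref{eq:kernel} decays exponentially at both ends. By analytic continuation, the new integral represents $\log\psi$ in the stated range. Summing the residues at $x=i,2i,\dots$ (first for $\sigma>0$), we see that $-1/u$ contributes $\Li(e^{-Z_j})/T$ and that $\rho(0)$ contributes $(a-\frac12)\log(1-e^{-Z_j})$. Here $e^{-Z_j}=s\xi^j$, and the dilogarithms add up to $\Li(e^{-\zeta})/t$. By Cauchy's estimate, $|\rho^{(m)}(u)|\le C^{m+1}m!$ on the path. The $m$th $t$-derivative of the integral containing~$\rho$ is therefore at most $C_1^{m+1}m!^2$. This yields a Gevrey expansion, and exponentiation preserves this property.

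(ii) Use the same decomposition on the path $\mathbb R+i/2$.

(iii) First let $-2\pi<\eta<0$, and let $\delta$ be the distance from $\eta$ to $2\pi\mathbb Z$. Put $x_0=|T|^{-1}\exp(i(\frac\pi4-\frac12\arg t))$. Then $\Re u\le-1/\sqrt2$ on $x_0+[0,\infty)$. By analytic continuation from $\arg t=\pi/2$, we may integrate over the two half-lines $\pm(x_0+[0,\infty))$, joined above~$0$. Choose $r\in[\frac14,\frac12]$ such that $r|T|$ is an odd multiple of~$\pi$, and replace the part of the path inside $|x|=r$ by the lower arc of this circle. On the new path, the second factor of~\eqref{eq:kernel} is bounded and $\Im x\le1/|T|$, so the integral is $O(1+|\log\delta|)$.

The residues at $x=0$ produce~$\Omega$, and $\log|\Omega|\le\frac7{12}|t|+O(1)$ by~\eqref{eq:Omega}. The other poles crossed are $x=2\pi m/T$ with $1\le m<r|T|/(2\pi)$. Each contributes at most $|T|/(4\pi^2m^2)+O(1/m)$ in absolute value. Summing over $m$ and~$j$ gives $|t|/24+O(\log|t|)$. This proves the claim up to an additional term $O(|\log\delta|)$. As $\ts=O(1)$, the same bound holds for $0<\eta<2\pi$, by~\eqref{eq:shift}. Finally, $\log|\Psi|$ is subharmonic in~$\zeta$, so averaging over a small disk removes the additional term.
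\end{proof}

We also record an elementary estimate, which follows by comparing the sum over each residue class modulo~$k$ with an integral. If $x$ stays in a compact subset of the open unit disk and $t\to0$ in a closed subsector of $\Re t<0$, then
\begin{equation}\label{eq:elem}
  \log(x;p)_\infty=\Li(x^k)/t+O(1).
\end{equation}

\section{Borel summation}\label{se:borel}

In this section, $n\ge1$ and $N\ge\max(k,2)\,l$ are fixed, and implied constants may depend on them. We have
\[
  R_{n-1}(N)-R_n(N)=\Res_{t=0}gf,\qquad f:=\frac{\Pi}{(q)_N},\quad\Pi:=\tq^{\,n}(\tq)_{n-1}.
\]
The plan is to write $f$ as a Cauchy integral in~$s$, to integrate with respect to~$t$ first, and then to push the $s$-contour to infinity. Put
\[
  P(x):=\Pi\sum_{0\le m<n}\frac{x^m}{(\tq)_m},\quad Q(x):=\Pi\sum_{m\ge n}\frac{x^m}{(\tq)_m},\qquad
  U:=\Psi P(\ts),\quad V:=\Psi Q(\ts).
\]
Note that $P$ is a polynomial in $x$ and~$\tq$, divisible by $\tq^{\,n}$, whereas $Q$ and $V$ are used only for $\Re t<0$. Euler's identity says that $\sum_{m\geq0} x^m/(q)_m=(x/q;1/q)_\infty$ for $|q|>1$, and comparing coefficients shows that $P(x)-(1-x\tp)P(x\tp)=x^n$. With \eqref{eq:left} and~\eqref{eq:shift}, we get
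\begin{equation}\label{eq:UV}
  U+V=\Pi\,(sp;p)_\infty,\qquad U-\Sh U=\Sh V-V=\Psi\ts^{\,n}.
\end{equation}

We need two bounds. The coefficient of $x^{n+m}$ in~$Q$ has absolute value at most $|\tp|^{m(m+1)/2}/((1-|\tp|)(|\tp|)_m)$, whence
\begin{equation}\label{eq:Q}
  |Q(x)|\le|x|^n\,(-|x\tp|;|\tp|)_\infty/(1-|\tp|).
\end{equation}
Next, let $|\eta|\le2\pi$, and let $\zeta$ keep a fixed distance from the half-lines $(-\infty,0]+2\pi i\mathbb Z$. Then, uniformly for $t>0$,
\begin{equation}\label{eq:U}
  U\ll\exp\Big(\frac{\Re\Li(e^{-\zeta})-2\pi n(2\pi-\eta_+)}t+\frac t{4\pi^2}\Big),\qquad\eta_+:=\max(\eta,0).
\end{equation}
Indeed, $|\ts|=e^{2\pi\eta/t}$, and $(\ts;\tq)_\infty P(\ts)\ll|\tq|^n\max(1,|\ts|)^ne^{t/(4\pi^2)}$. For the denominator in~\eqref{eq:right}, split $\log|1-x|$ into $\log^+|x|$ and a remainder. Along $x=s\xi^je^{-u}$, $u\ge0$, the first part decreases, and the second has uniformly bounded variation. Comparison with the integral gives $\log|(s;q)_\infty|\ge-\Re\Li(e^{-\zeta})/t-O(1)$, as required.

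The lower $t$-half-plane is handled by symmetry. Given a function $X(\zeta,c,t)$, define its \emph{mirror image} $X^*$ by replacing $(h,h',\zeta,t)$ with $(-h,-h',\bar\zeta,\bar t)$ and conjugating the result. This fixes $s,q,\tq,g$, sends $\ts$ to $1/\ts$, and exchanges $\Sh$ and~$\Sh^{-1}$.

For $R>0$, let $\gamma$ be the path that runs from $0$ to~$R$ and then along the upper half-circle to~$-R$. For $\kappa=0,1$, we define
\begin{equation}\label{eq:H}
  G_\kappa(\zeta,c):=\frac1{2\pi i}\Big(\int_\gamma gU\,dt-\int_{\bar\gamma}g\,\Sh^{-\kappa}U^*dt
  +\int_0^{-R}g\,(V-\Sh^{-\kappa}V^*)\,dt\Big)
\end{equation}
on the vertical segments $I_0=[\zeta_n,\bar\zeta_n]$ and $I_1=[\bar\zeta_n,\zeta_n+2\pi i]$, respectively. Convergence is shown in the next proof. Since $U+V=\Sh^{-\kappa}(U^*+V^*)$, the value does not depend on~$R$. We abbreviate
\[
  \langle X\rangle(\zeta):=\frac1k\sum_{c\bmod k}s^{-N}X(\zeta,c),
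\]
and note that $\langle\Sh X\rangle(\zeta)=\langle X\rangle(\zeta+2\pi i)$.

\begin{lemma}\label{le:cauchy}
We have
\[
  R_{n-1}(N)-R_n(N)=\frac1{2\pi i}\int_{I_0}\langle G_0\rangle\,d\zeta+\frac1{2\pi i}\int_{I_1}\langle G_1\rangle\,d\zeta.
\]
\end{lemma}
\begin{proof}
Let $R$ be small, and let $f_U(t)$ and $f_V(t)$ be the integrals of $\langle U\rangle/(2\pi i)$ and $\langle V\rangle/(2\pi i)$ over $I=I_0\cup I_1$. As $\zeta\in I$ and $c$ vary, $s$ describes a full circle. By~\eqref{eq:UV}, Euler's identity, and Cauchy's formula, $f=f_U+f_V$ for $\Re t<0$. Hence $f_V=f-f_U$ extends to $\Im t\ge0$, $0<|t|\le R$. We claim that it is bounded there.

On the line $\sigma=\sigma_n$, the $\eta$-derivative of $\Re\phi_n$ is at least $3\pi/2$. On~$I$, the numerator in~\eqref{eq:U} is negative for $\eta<0$, and equals $\Re\phi_n(\zeta-2\pi i)\le0$ for $\eta\ge0$. So $U$, $f$, and $f_V$ are bounded on the ray $\arg t=0$. By \eqref{eq:left}, \eqref{eq:elem}, and~\eqref{eq:Q},
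\begin{equation}\label{eq:V}
  V\ll|e^{\phi_n(\zeta)/t}|
\end{equation}
for $\zeta$ near~$I$ and $\arg t$ near~$\pi$. On $I$ we have $|\phi_n|\ll|\zeta-\zeta_n|\le\Re\phi_n$. Thus $V$ and $f_V$ are bounded on the rays $\arg t=\pi$ and $\arg t=\pi-\delta$, for small~$\delta>0$. Finally, $\Psi\ll e^{C/|t|}$ for $\zeta\in I$ and $0\le\arg t\le\pi$. This follows from Lemma~\ref{le:Psi}(i) with small~$\beta$, applied to $\Psi$ or, via~\eqref{eq:shift}, to $\Sh^{-1}\Psi$. (At $\eta=0$, use $\beta<0$ for the former and $\beta>0$ for the latter.) The Phragm\'en--Lindel\"of principle, in the two sectors between our three rays, proves the claim.

We may therefore replace $\gamma$ by the segment from $0$ to $-R$ when integrating $gf_V$. By Fubini's theorem,
\[
  \int_\gamma gf\,dt=\frac1{2\pi i}\int_I\Big\langle\int_\gamma gU\,dt+\int_0^{-R}gV\,dt\Big\rangle d\zeta.
\]
The mirror image of this identity expresses $\int_{\bar\gamma}gf\,dt$ as an integral over $(I_1-2\pi i)\cup I_0$. Subtract the two identities and divide by $2\pi i$.
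\end{proof}

\begin{lemma}\label{le:cont}
The function $G_\kappa$ continues analytically to the closed half-strip $\Sigma_\kappa=I_\kappa+(-\infty,0]$ without its two corners. It is bounded near the corners, and
\[
  G_\kappa\ll\exp\big((l/k^2+0.7)|\sigma|\big),\qquad\sigma\to-\infty.
\]
\end{lemma}
\begin{proof}
For the growth estimate we take $R=|\sigma|$. Since $g\ll e^{l|t|/k^2}$, it is enough to bound the integrals of the absolute values of the other factors by $O(e^{0.7R})$, along paths in $|t|\le R$.

\emph{Step 1: the first two integrals in~\eqref{eq:H}.} By symmetry, it suffices to treat the first. Only the part of $\gamma$ near~$0$ matters for the continuation.

We begin with~$\Sigma_0$. On the lines $\eta=\pm1$, \eqref{eq:U} gives $U\ll e^{t/(4\pi^2)}$ for $t>0$. For fixed $t>0$, the function $U$ is bounded between these lines, by \eqref{eq:right} and the relation $\Psi(\zeta+t,c,t)=(s;q)_k\Psi(\zeta,c,t)$. By the maximum principle, the estimate holds in the whole strip $|\eta|\le1$, which contains~$\Sigma_0$. So the integral is holomorphic there.

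For $\Sigma_1$ we use $\Sh U=U-\Psi\ts^{\,n}$ on $\Sigma_1-2\pi i$. The term $U$ is covered by~\eqref{eq:U}. It remains to continue $\int_\gamma g\Psi\ts^{\,n}dt$ to the points
\[
  \zeta=\sigma_n-u-i\theta\ne\zeta_n,\qquad u\ge0,\quad\theta_n\le\theta\le2\pi-\theta_n.
\]
By Lemma~\ref{le:Psi}(i), the integrand is $O(|e^{\phi_n(\zeta)/t}|)$ as $t\to0$ with
\[
  \chi-\pi/2<\arg t\le0,\qquad\chi:=\max\big(\arg(i\zeta),\arg(2\pi-i\zeta)\big).
\]
Among these directions, those with $\Re(\phi_n/t)<0$ form an interval. If it is never empty, we obtain the continuation by letting $\gamma$ leave the origin in such a direction. If $\Re\phi_n<0$, we take $\arg t=0$. Otherwise $2\pi n\theta\le\pi^2/4$, so $\theta\le\pi/8$. On the way from $\zeta_n$ down to $\sigma_n-i\theta$, the real part of $\phi_n$ decreases and the imaginary part increases, because $|1-e^{-\zeta}|<1$. In particular, $u>0$. Moving on to the left, where $|1-e^{-\zeta}|\ge\sin\theta>1/(8n)$, we find
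\[
  \Im\phi_n(\zeta)\ge2\pi nu,\qquad0\le\Re\phi_n(\zeta)\le\min(u\log8n,\ \pi^2/4).
\]
Hence $\arg\phi_n>\arctan\max(1,u/\pi)>\chi$, and a suitable direction exists. Near $\zeta_n$, one of the directions $0$ and $-\pi/4$ always works, which shows boundedness at this corner. At the other corner, $\Re\phi_n<0$.

For $\sigma\to-\infty$ we can use $\gamma$ itself in both half-strips. We then have $U\ll e^{R/(4\pi^2)}$ on $(0,R]$, and $U\ll R^{C}e^{5R/8}$ on the half-circle, by Lemma~\ref{le:Psi}(iii).

\emph{Step 2: the third integral for $\sigma\ge-1/2$.} The argument for~\eqref{eq:riemann} gives $\log|(sp;p)_\infty|\le(-\Re\Li(e^{-\zeta})+o(1))/|t|$ as $t\to0^-$, locally uniformly in~$\zeta$. By \eqref{eq:left} and~\eqref{eq:Q}, the integrand is thus $O(\exp(-(m_\kappa-o(1))/|t|))$, where
\[
  m_\kappa(\zeta):=\Re\Li(e^{-\zeta})+2\pi n\min(\eta,2\pi\kappa-\eta).
\]
Let $\zeta\in\Sigma_\kappa$ and $\sigma\ge-1/2$. The function $m_0$ decreases with $|\eta|$ and vanishes at the corners. It increases strictly as we move left along the edges, since $|1-e^{-\zeta}|<1$ there. So $m_0>0$ except at the corners, near which \eqref{eq:V} and its mirror image give boundedness. The function $m_1$ is symmetric about $\eta=\pi$, increases for $0\le\eta\le\pi$, and is positive for $\eta=0$ because $e^{1/2}<2$. So $m_1>0$. In both cases, the integral is holomorphic.

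\emph{Step 3: the third integral for $\sigma\le-1/2$.} Put $Y=\Omega/(1/s;p)_\infty$ and $\Theta(x)=(1/x;\tp)_\infty Q(x)$. By~\eqref{eq:left},
\[
  V=Y\Theta(\ts),\qquad V^*=\frac{(sp;p)_\infty Q(1/\ts)}{(\tp/\ts;\tp)_\infty},\qquad
  (sp;p)_\infty=Y(1/\ts;\tp)_\infty(\ts\tp;\tp)_\infty.
\]
It follows that $V-\Sh^{-\kappa}V^*=Y\Theta_\kappa(\ts)$, where
\[
  \Theta_0(x)=\Theta(x)+x^{-1}\Theta(1/x),\qquad\Theta_1(x)=\Theta(x)-\tp x^{-2}\Theta(\tp/x).
\]
The coefficient of $x^{-1}$ in the Laurent series of $\Theta_1$ vanishes. So we can write $\Theta_\kappa=\Theta_\kappa^++\Theta_\kappa^-$, where $\Theta_\kappa^+$ contains the powers $x^j$ with $j\ge0$ and $\Theta_\kappa^-$ those with $j\le-1-\kappa$. These two parts will be integrated along different paths.

Let $y=1/t$, $\Re y<0$, and $r=e^{2\pi\eta\Re y}$, so that $|\ts|=re^{2\pi\sigma\Im y}$. By~\eqref{eq:Q}, for $|\tp|/2\le|x|\le2/|\tp|$,
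\[
  \frac{|\Theta(x)|}{|x|^n(1+1/|x|)}\le\frac{(-2;|\tp|)_\infty^2}{1-|\tp|}
  \ll W:=\Big(1+\frac1{|\Re y|}\Big)\exp\frac1{\pi^2|\Re y|}.
\]
On the circles $|x|=2r$ and $|x|=r/2$, this implies
\[
  \Theta_\kappa(x)\ll W\exp\big(2\pi(n\min(\eta,2\pi\kappa-\eta)-\eta_+)\Re y\big).
\]
By Cauchy's estimates, the same bound holds for $\Theta_\kappa^+(\ts)$ if $\Im y\ge0$. If $\Im y\le0$, it holds for $\Theta_\kappa^-(\ts)$ with the extra factor $e^{-2\pi(1+\kappa)|\sigma\Im y|}$.

Now write $Y=e^{\Lambda y}Y_0$ with $\Lambda=-\frac12(\zeta+\pi i)^2-\frac{\pi^2}6-\Li(e^\zeta)$. By \eqref{eq:Omega} and~\eqref{eq:elem}, $Y_0$ is bounded as $t\to0$ in closed subsectors of $\Re t<0$, locally uniformly in~$\zeta$. The inversion formula of the dilogarithm gives $\Re\Lambda=\Re\Li(e^{-\zeta})+2\pi\eta_+$. Moreover, $\Im\Lambda=|\sigma|(\eta+\pi)-\Im\Li(e^\zeta)$ and $\Li(e^{-1/2})<3/4$, so that
\[
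  |\sigma|<\Im\Lambda<(2\pi(1+\kappa)-1)|\sigma|
\]
in our range. Altogether,
\begin{equation}\label{eq:legs}
  Y\Theta_\kappa^\pm(\ts)\ll W|Y_0|\exp\big(m_\kappa\Re y-|\sigma\Im y|\big),\qquad\pm\Im y\ge0.
\end{equation}
For $\sigma$ near $-1/2$ we know that $m_\kappa>0$. In the part containing $\Theta_\kappa^\pm$, we can thus turn the path $y\le-1/R$ into the half-line
\[
  y=-(1+\lambda)/R\pm i\lambda,\qquad\lambda\ge0.
\]
We have $m_\kappa\ge-\sigma^2/2-O(1)$. For large~$R$, \eqref{eq:legs} therefore shows that the new integrals converge uniformly for $-R\le\sigma\le-1/2$. Since $R$ is arbitrary, this gives the continuation. The inequalities used are strict, so it extends slightly beyond the edges.

Finally, let $\sigma=-R$. On the half-lines, $|t|\le R$ and $|y|\le1/|\Re t|\ll R(1+\lambda)$. From \eqref{eq:Omega} and $\log(1/s;p)_\infty\ll e^{\sigma/k}(1+1/|\Re t|)$, we get $\log|Y_0|\le R/12+O(1+\lambda)$. The right-hand side of~\eqref{eq:legs} is then
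\[
  \ll R\exp\Big(\Big(\frac1{\pi^2}+\frac1{12}+\frac12\Big)R-\frac{R\lambda}2+O(\lambda)\Big).
\]
As $|dt|\ll R^2d\lambda$ and $1/\pi^2+7/12<0.7$, the proof is complete.
\end{proof}

\begin{lemma}\label{le:borel}
There are functions $\widehat B_{\pm n}$, holomorphic near $[0,\infty)$ and depending on $N$ only through $N\bmod k$, such that the integrals $B_{\pm n}(N)$ converge absolutely and
\[
  B_n(N)+B_{-n}(N)=R_{n-1}(N)-R_n(N)=\Res_{t=0}\frac{g\,\tq^{\,n}(\tq)_{n-1}}{(q)_N}.
\]
Their Taylor series begin with $a_{\pm n,0}\,x^l/l!$, where $a_{\pm n,0}$ is given by~\eqref{eq:a0} and is not zero.
\end{lemma}
\begin{proof}
The assumption $N\ge\max(k,2)\,l$ implies $N/k>l/k^2+0.7$. Since $|s^{-N}|=e^{N\sigma/k}$, Lemma~\ref{le:cont} allows us to replace each segment $I_\kappa$ in Lemma~\ref{le:cauchy} by the two horizontal edges of~$\Sigma_\kappa$. With $D:=G_0-\Sh G_1$, the lower edge of $\Sigma_0$ and the upper edge of $\Sigma_1$ contribute $\frac i{2\pi}\int_0^\infty\langle D\rangle(\zeta_n-u)\,du$. This equals $B_n(N)$ if we define
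\[
  \widehat B_n(x):=\frac i{2\pi}\sum_{c\bmod k}\xi^{-cN}D(\zeta_n-kx,c).
\]
The other two edges give the mirror image, which defines $\widehat B_{-n}$. Both functions are holomorphic near $(0,\infty)$.

For $\zeta=\zeta_n-kx$ with small $x>0$, \eqref{eq:UV} and Step~1 above show that
\begin{equation}\label{eq:D}
  D=\frac1{2\pi i}\oint g\Psi\ts^{\,n}\,dt,
\end{equation}
taken counterclockwise along a small loop that leaves $0$ in the direction $-\pi/4$ and returns along the negative axis. By Lemma~\ref{le:Psi}(i), $g\Psi e^{-\Li(e^{-\zeta})/t}$ has a Gevrey expansion $\sum_{m\ge l-1}\alpha_{c,m}(\zeta)t^m$ in a sector containing $-\pi/4\le\arg t\le\pi$, uniformly for $\zeta$ near~$\zeta_n$. The remaining factor of the integrand is $e^{2\pi icn/k}e^{\phi_n(\zeta)/t}$. We now apply Watson's theorem (see~\cite[Chapters 5 and~6]{Ba00}): if a function has a Gevrey expansion in a sector of opening greater than~$\pi$, then its loop integral against $e^{\phi/t}$ can be evaluated term by term for small~$\phi$, and the result is a convergent power series in~$\phi$. We obtain
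\begin{equation}\label{eq:Bhat}
  \widehat B_n(x)=\frac i{2\pi}\sum_{c\bmod k}e^{2\pi ic(n-hN)/k}
  \sum_{m\ge l-1}\alpha_{c,m}(\zeta)\frac{\phi_n(\zeta)^{m+1}}{(m+1)!},\qquad\zeta=\zeta_n-kx,
\end{equation}
which is holomorphic at $x=0$. Since $\alpha_{c,l-1}=(-\xi/k^2)^lA_c$ and $\phi_n(\zeta)\sim-kz_nx$, the leading coefficient is as in~\eqref{eq:a0}.

The sum in~\eqref{eq:a0} is a value of the periodic sequence $\hat A(m)=\sum_c\xi^{-cm}A_c(\zeta_n)$. From $(1-w_n)^{1/k}A_{c+1}=(1-\xi^cw_n^{1/k})A_c$, we get
\[
  \big(1-\xi^m(1-w_n)^{1/k}\big)\hat A(m)=w_n^{1/k}\hat A(m-1).
\]
If one value of $\hat A$ vanished, then all would, contradicting $A_c\ne0$.
\end{proof}

Lemmas \ref{le:conv} and~\ref{le:borel} prove parts (i) and~(ii) of Theorem~\ref{thm:main}, except for the divergence. This is caused by the neighboring zero~$\zeta_{n+1}$.

\begin{lemma}\label{le:div}
The functions $\widehat B_{\pm n}$ are not entire. In particular, the series $\sum_ja_{\pm n,j}x^j$ have radius of convergence zero.
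\end{lemma}
\begin{proof}
By symmetry, it suffices to consider $\widehat B_n$. We continue~\eqref{eq:D} along a path that starts just to the left of~$\zeta_n$, follows a short arc $|\phi_n|=\mathrm{const}$ to the curve $\nu\mapsto\zeta_\nu$, $\nu>n$, and then follows this curve to~$\zeta_{n+1}$. On the curve, $\phi_n=2\pi i(\nu-n)\zeta$ and $\phi_{n+1}=2\pi i(\nu-n-1)\zeta$. Thus, on the whole path,
\[
  0<\arg(i\zeta+2\pi)<\arg\phi_n<\pi/2,
\]
and $\Re\phi_{n+1}<0$ except at the endpoint. Since $\Re\phi_n>0$, the part of the loop from a small point $\varepsilon>0$ onwards gives a function that is holomorphic on the path, endpoint included.

On the initial part of the loop, we write $\Psi\ts^{\,n}=(\ts^{\,n}-\ts^{\,n+1})\Sh^{-1}\Psi$. Lemma~\ref{le:Psi}(i) applies to $\Sh^{-1}\Psi$ for $\arg(i\zeta+2\pi)-\pi/2<\arg t\le0$, again with constant term $A_c(\zeta)$. This range contains directions with $\Re(\phi_n/t)<0$, so the term with $\ts^{\,n}$ is also holomorphic up to and including~$\zeta_{n+1}$. The term with $\ts^{\,n+1}$ can be integrated over $[0,\varepsilon]$. After summation over~$c$ with the weights $\xi^{-cN}$, its $l$th derivative with respect to $\zeta$ is
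\[
  \int_0^\varepsilon\Big(\frac{C(\zeta)}t+O(1)\Big)e^{\phi_{n+1}(\zeta)/t}dt
  =C(\zeta)\log\frac1{|\phi_{n+1}(\zeta)|}+O(1).
\]
Here $C$ is continuous, and $C(\zeta_{n+1})$ is a non-zero multiple of $a_{n+1,0}$, whose non-vanishing was shown above. So the derivative is unbounded as $\zeta\to\zeta_{n+1}$.
\end{proof}

\section{Estimates for the tail of the series}\label{se:tail}

By Lemma~\ref{le:borel}, $R_M(N)=C_{h,k,l}(N)-\sum_{0<|n|\le M}B_n(N)$. We now let $N$ grow. The second assertion of the following lemma is Theorem~\ref{thm:limit}.

\begin{lemma}\label{le:tail}
There is a constant $K$ such that $R_M(N)\ll e^{KN/M}$, uniformly for $1\le M\le N/K$. If, in addition, $M\ge K\sqrt N$, then
\[
  R_M(N)=C_{h,k,l}(\infty)+O\big((M/N)^{l+1/2}\big).
\]
\end{lemma}
\begin{proof}
Below, $C$ and $\delta$ are positive constants independent of $M$ and~$N$. Put
\[
  \tau=2\pi k\,\frac{M+1/2}{N+1/2},
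\]
which is small if $K$ is large. By Lemma~\ref{le:poles}, we can compute $R_M(N)$ by integrating over the rectangle with vertices $\pm2\tau\pm i\tau$. On it, $g\ll\tau^{l-1}$. We write $a=|\Re t|$.

For $\Re t>0$, the transformation formula of the partition generating function~\cite{Ra73} reads
\begin{equation}\label{eq:eta}
  \frac{(\tq)_\infty}{(q)_\infty}=E(t):=\omega_{h,k}\sqrt{\frac t{2\pi k}}\exp\Big(\frac{\pi^2}{6t}-\frac t{24k^2}\Big).
\end{equation}
Take $\zeta=(N+1)t/k-2\pi i(M+1)$ and $c=N+1+h'(M+1)$. Then $s=q^{N+1}$ and $\ts=\tq^{\,M+1}$, and \eqref{eq:right} gives $F_M=E/\Psi$.

On the right half of the top side, $\zeta=(N+1)a/k-\pi i+i\tau/(2k)$. Thus $\Li(e^{-\zeta})$ is $O(e^{-\sigma})$, and its imaginary part is $O(\tau)$. Lemma~\ref{le:Psi}(ii) yields
\[
  1/\Psi\ll e^{Ca/|t|^2},\qquad\log\Psi\ll\tau^{-1}e^{-\delta Na}.
\]
The same bounds hold on the side $\Re t=2\tau$, directly by~\eqref{eq:right}, because $1-|q|\asymp\tau$, $|s|\le e^{-\delta Na}$, and $|\ts|\le e^{-\delta N}$ there. The bottom side is the mirror image of the top side. On the right half of the rectangle, we therefore have
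\begin{equation}\label{eq:FM}
  F_M\ll\tau^{1/2}e^{Ca/|t|^2},\qquad F_M-E\ll\tau^{-1/2}e^{Ca/\tau^2-\delta Na}.
\end{equation}

As in~\cite{DrGe14}, the other half is treated by reflection. Replacing $(h,h',t)$ by $(-h,-h',-t)$ inverts $q$ and~$\tq$. For $\Re t\le0$, the modulus $|F_M|$ is thus the reflected one multiplied by
\[
  \frac{|\tq|^{M(M+1)/2}}{|q|^{N(N+1)/2}}
  =\exp\Big(\frac{a}{2k^2|t|^2}\big(4\pi^2k^2M(M+1)-N(N+1)|t|^2\big)\Big).
\]
We have $4\pi^2k^2M(M+1)\le N(N+1)\tau^2$, since $M\le N$, and $|t|^2-\tau^2\ge\frac34a^2$ on the rectangle. So, on the left half,
\[
  F_M\ll\tau^{1/2}\exp\big((Ca-\delta N^2a^3)/|t|^2\big)\le\tau^{1/2}\exp\big(O(1/(N\tau^2))\big).
\]
As $\tau\asymp M/N$, this and~\eqref{eq:FM} prove the first assertion.

Now let $M\ge K\sqrt N$ with $K$ large, so that $C/\tau^2\le\delta N/2$. The left half contributes $O(\tau^{l+1/2})$. By~\eqref{eq:FM}, replacing $F_M$ by $E$ on the right half costs $O(\tau^{l-3/2}/N)$, which is $O(\tau^{l+1/2})$. Closing this half along the imaginary axis, where $E\ll|t|^{1/2}$, costs $O(\tau^{l+1/2})$ again. The resulting loop integral of $gE$ can be evaluated. Substitute $y=1/t$, expand $e^{-u/y}$, and use Hankel's formula to get
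\[
  \frac1{2\pi i}\oint t^{1/2}e^{\pi^2/(6t)-ut}dt=\Big(\frac{\pi^2}6\Big)^{3/2}L_{3/2}\Big(-\frac{\pi^2u}6\Big).
\]
Since $ge^{-t/(24k^2)}=-k^{-2}\xi^l\Delta_\alpha^{l-1}e^{-(\alpha+1)t/k^2}\big|_{\alpha=1/24}$, we arrive at~\eqref{eq:Cinf}.
\end{proof}

It remains to prove part~(iii) of Theorem~\ref{thm:main}. Given $M$, fix $M'>M$ with $K/M'<\sigma_{M+1}/k$. Then
\[
  R_M(N)=\sum_{M<|n|\le M'}B_n(N)+O(e^{KN/M'}).
\]
Put $m=M+1$. Since $\sigma_n$ is strictly decreasing, \eqref{eq:watson} gives
\[
  N^{l+1}|w_m|^{N/k}R_M(N)=a_{m,0}\,e^{-iN\theta_m/k}+a_{-m,0}\,e^{iN\theta_m/k}+O(1/N).
\]
The right-hand side is bounded. It does not tend to zero in any residue class modulo~$k$, because $a_{\pm m,0}\ne0$ and $0<\theta_m<\pi$. This completes the proof.

\section{Conclusion}

The coefficients with $k=1$ and $l>N/2$ are the only ones in~\eqref{eq:pfd} for which we have not proved~\eqref{eq:exact}. The restriction comes from Lemma~\ref{le:conv}, whose contour is no longer adequate in this range. We suspect that the series then diverges, but have no proof. We have also made no attempt to find the best constant $K$ in Theorem~\ref{thm:limit}, or to make the asymptotic statements uniform in $k$ and~$l$.

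The proof of Lemma~\ref{le:div} shows that the Borel transform attached to $w_n$ has a singularity governed by the leading coefficient attached to~$w_{n+1}$. A description of all singularities of $\widehat B_n$ should lead to the asymptotics of $a_{n,j}$ as $j\to\infty$, and would tell how much accuracy can be gained from~\eqref{eq:watson} by optimal truncation alone.

\end{document}
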